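\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\YY}{\mathcal Y}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\bU}{\overline U}
\newcommand{\bY}{\overline Y}
\newcommand{\bka}{\bar\kappa}

\begin{document}
\title{An independent Gaussian part of the displacement\\ in 2D Gibbsian particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fiedler and Richthammer proved that in a 2D Gibbsian particle system the particles near the center of a box of size $2n\times2n$ can be shifted by a small multiple of $\sqrt{\log n}$ at a small cost in probability. Under the same assumptions we show that the displacement has an independent Gaussian summand with variance of order $\log n$, up to an error $n^{-\alpha}$ in total variation. We also show that the displacement field has an independent Gaussian free field as a summand. For finite range interactions this holds on all length scales above a power of $\log n$. Hard cores and discontinuous interactions are allowed, and for models such as hard disks, hard rods and Widom--Rowlinson mixtures the results are uniform in the boundary configuration. They imply the small ball and tail estimates of the harmonic crystal, a maximal displacement of order at least $\log n$, and power law decay of positional correlations.
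\end{abstract}

\section{Introduction}

On large scales a two-dimensional solid is expected to resemble a harmonic crystal, whose particles are displaced from their lattice sites by a Gaussian field. R.~Peierls \cite{P} observed that in a box of size $2n\times2n$ this field has a variance of order $\log n$, which rules out positional order. For Gibbsian particle systems in the continuum, J.~Fr\"ohlich and C.-E.~Pfister \cite{FP} proved the absence of positional order by an argument of Mermin--Wagner type \cite{MW}. T.~Richthammer extended this to hard cores and discontinuous interactions \cite{R1,R2}, and obtained the lower bound $\sqrt{\log n}$ on the displacement of hard disks \cite{R3}. M.~Fiedler and T.~Richthammer \cite{FR} proved that bound for a large class of interactions. Their main theorem provides a transformation which fixes the particles outside the box, distorts the configuration only slightly, and shifts the central particles by $c\sqrt{\log n}$. If $c$ is small, it changes probabilities only a little.

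This says that the displacement is not small. Our aim is to show that the harmonic crystal is an \emph{independent summand} of the displacement. For every interaction treated in \cite{FR} we obtain the following.
\begin{itemize}
\item Up to an error $n^{-\alpha}$ in total variation, a Gibbs measure can be sampled in two independent steps. First one draws a configuration with a slowly varying profile. Then one shifts it by this profile times a Gaussian vector with variance of order $\log n$ (Theorem~\ref{T1}).
\item The Gaussian vector can be replaced by a discrete Gaussian free field (Theorem~\ref{T2}). The mesh we reach depends on the decay of the interaction. For finite range it is a power of $\log n$, which is optimal apart from the exponent.
\item Both results hold in finite volume, uniformly in the boundary configuration, under natural conditions (Theorem~\ref{T3}). Such uniformity is not obtained in \cite{FR}.
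\end{itemize}
Theorem~\ref{T1} contains the shift estimate of \cite{FR}, with a coupling in place of a bijection. It also gives the full Gaussian bound on small ball probabilities, and a bound on positional correlations of the kind proposed in \cite{FR}. We prove no upper bounds on the displacement, and our constants are not optimal.

For random surfaces on the lattice, P.~Mi\l o\'s and R.~Peled \cite{MP} used the method of \cite{R1} to prove a small ball estimate with exponent $2/3$ (the Gaussian exponent is $1$), Gaussian lower tails, and a maximum of order at least $\log n$. An independent free field is known to be present in special models, notably the Villain model, see \cite{GS}. Our proof draws on several earlier ideas.
\begin{itemize}
\item As in \cite{ISV,R2,FR}, the non-smooth part of the interaction is encoded in subcritical edges, whose clusters are moved rigidly. We treat the hard core by a smooth cutoff, so we do not need the recursive transformation of \cite{R1,FR}.
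\item We apply a random Gaussian shift and study its conditional law given the result. This is in the spirit of H\'ajek's convolution theorem in statistics \cite{H}. Collecting independent contributions from concentric rings goes back to \cite{DS}.
\item We make the conditional law Gaussian by introducing further random marks. Lattice gradient models have been represented as mixtures of Gaussian or log-concave measures in \cite{BK,BS,Se,BCS}. Here no mixture structure is assumed: a Gaussian minorant comes from Taylor's formula, and the remainder produces sparse linear constraints.
\end{itemize}

Section~\ref{S2} contains the setting and the results. The main arguments are in Section~\ref{S3}, and the lemmas stated there are proved in Section~\ref{S4}.

\section{Setting and result}\label{S2}

\subsection{Interactions}

A particle is a pair $y=(x,\sigma)\in\R^2\times S$, where $S$ is a probability space with measurable diagonal. We write $dy$ for the product of Lebesgue measure and the spin measure. Distances, shifts and membership in subsets of $\R^2$ refer to positions. Let $\La_n:=[-n,n]^2$.

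A potential is a measurable function $U:\R^2\times S^2\to\R\cup\{\infty\}$ with $U_{\sigma,\sigma'}(x)=U_{\sigma',\sigma}(-x)$. We write $U(y,y'):=U_{\sigma,\sigma'}(x-x')$ and $K^U:=\{U=\infty\}$. A set $K\subset\R^2\times S^2$ is symmetric if $1_K$ is a potential. Its enlargement is $K_r:=\{(x+v,\sigma,\sigma'):(x,\sigma,\sigma')\in K,\ |v|<r\}$. We fix a space of directions, either $D=\R e_1$ with $e_1=(1,0)$ or $D=\R^2$. Derivatives along $D$ are denoted by $\nabla_D$.

\begin{Def}\label{D1}
$U$ is smoothly approximable if for every $\gamma>0$ there are
\begin{itemize}
\item a symmetric set $K\supset K^U\cup(\{0\}\times S^2)$, bounded in $x$, with measurable enlargements,
\item real potentials $\bU$, $u\ge0$ and $\psi\ge0$, with $U=\bU-u$ on $K^c$ and $u=\psi=0$ on $K$,
\end{itemize}
such that the following conditions hold with $p=2$.
\begin{itemize}
\item[\rm(S1)] $\sup_y\int(1_{K_r\setminus K^U}+u\wedge1)(y,y')\,dy'<\gamma$ for some $r>0$.
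\item[\rm(S2)] $\|\nabla_D^2\bU_{\sigma,\sigma'}(x+v)\|\le\psi_{\sigma,\sigma'}(x)$ whenever $v\in D$, $|v|\le|x|/2$, and neither $(x,\sigma,\sigma')$ nor $(x+v,\sigma,\sigma')$ is in $K$.
\item[\rm(S3)] $\sup_y\int(\psi+u\wedge1)(y,y')(1+|y-y'|)^p\,dy'<\infty$.
\end{itemize}
If this is possible for some $p>2$, we say that $U$ has decay of order $p$. If $u$ and $\psi$ can be chosen to vanish for large $|x|$, we say that $U$ has finite range.
\end{Def}

Every potential that is smoothly approximable in the sense of \cite{FR} satisfies this definition with $D=\R e_1$. The examples of \cite[Lemma~1]{FR} are approximated there by radial functions, so they also satisfy it with $D=\R^2$, and they have decay of some order $p>2$. The Lennard-Jones potential has decay of every order $p<6$. Hard disks, hard rods, Widom--Rowlinson mixtures and step potentials have finite range.

\subsection{Gibbs measures}

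A configuration $Y$ is a locally finite set of particles, and $Y_\La:=Y\cap\La$. Fix an inverse temperature $\beta>0$ and an activity $z>0$. For bounded $\La$, the conditional Gibbs distribution $\mu_\La(\cdot|Y)$ keeps $Y_{\La^c}$ fixed. Inside $\La$ it has a density proportional to $z^N\exp(-\beta\sum U(y,y'))$ with respect to the unit Poisson process. Here $N$ is the number of particles in $\La$, and the sum runs over the pairs with at least one particle in $\La$.

As in \cite{FR} we fix an admissible set $\YY_0$ of configurations. This means that $\YY_0$ is measurable and invariant under changes in bounded regions, and that for $Y\in\YY_0$ the above sums are well defined (their negative terms are summable) and the normalizing constants are finite. A Gibbs measure is a probability measure $\mu$ on $\YY_0$ with $\mu=\int\mu_\La(\cdot|Y)\mu(dY)$ for all bounded $\La$. We call $\xi>0$ a Ruelle bound if every Gibbs measure satisfies
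\begin{equation}\label{RB}
\int\mu(dY)\sum_{y_1,\dots,y_s\in Y\text{ distinct}}F(y_1,\dots,y_s)\le\xi^s\int F\,dy_1\cdots dy_s
\end{equation}
for all $s$ and all measurable $F\ge0$. A Ruelle bound in the sense of \cite{FR} has this property by \cite[Lemma~2]{FR}. One exists if $U\ge0$, and for tempered Gibbs measures if $U$ is superstable and lower regular \cite{Ru}.

\subsection{Result}

From now on $U$ is smoothly approximable and $\xi$ is a Ruelle bound. We fix $K,\bU,u,\psi$ for $\gamma:=1/(10\xi(1\vee\beta))$. Unless stated otherwise, constants depend only on these data and on $\beta$.

\begin{Thm}\label{T1}
There are $c,C,\alpha,N>0$ such that for all $n\ge N$ and every Gibbs measure $\mu$ there is a random configuration $Y'$ with weights $\tau:Y'\to[0,1]$ having the following properties.
\begin{itemize}
\item[\rm(G1)] $\tau(y)=1$ for $y\in\La_{\sqrt n}$, and $\tau(y)=0$ for $y\notin\La_{n/2}$.
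\item[\rm(G2)] $|\tau(y)-\tau(y')|\le C|y-y'|/\log n$ for all $y,y'\in Y'$.
\item[\rm(G3)] $\tau(y)=\tau(y')$ if $(y,y')\in K$.
\item[\rm(G4)] Let $G$ be a centered Gaussian vector in $D$ with variance $c^2\log n$ in each coordinate, independent of $(Y',\tau)$. Then the law of
$$Y(G):=\{y+\tau(y)G:y\in Y'\}$$
has total variation distance at most $n^{-\alpha}$ from $\mu$.
\end{itemize}
\end{Thm}

To compare this with \cite[Theorem~1]{FR}, let $v\in D$ have length $\delta c\sqrt{\log n}$. The laws of $G$ and $G+v$ have distance at most $\delta$. So $Y(G)$ and $Y(G+v)$ both have laws within $\delta+n^{-\alpha}$ of $\mu$. With high probability the second arises from the first by a shift which vanishes outside $\La_n$, equals $v$ near the center, is constant on pairs in $K$, and has a Lipschitz constant tending to $0$. This is the content of (T1)--(T7) in \cite{FR}, expressed by a coupling and without an edge process.

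We turn to the whole displacement field. Suppose that $n/(2L)$ is a positive integer. Cut every square of the grid $L\mathbb Z^2$ along its diagonal of slope $1$. Let $H_L$ be the space of continuous maps $h:\R^2\to D$ that are affine on these triangles and vanish outside $\La_{n/2}$. Put
$$\Ec(h):=\int|\nabla h|^2=\sum_{x\sim x'}|h(x)-h(x')|^2,\qquad[h]:=L\|\nabla h\|_\infty,$$
where the sum runs over the edges of the square grid. The Gaussian free field of mesh $L$ is the random element $\Phi\in H_L$ with density proportional to $\exp(-\Ec/2)$.

\begin{Thm}\label{T2}
There are $c\in(0,1]$, $C,\la_0>0$ and a decreasing function $\eta$ with the following properties. We have $\eta(t)=o(t^{-2})$ in general, $\eta(t)=o(t^{-p})$ for decay of order $p$, and $\eta(t)\le C\exp(-t/C)$ for finite range.

Let $\la\ge\la_0\vee\log(n/L)$ be an integer with $L\ge\la^{11}$. For every Gibbs measure $\mu$ there is a random configuration $Y'$ with linear maps $\tau_y:H_L\to D$, $y\in Y'$, such that:
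\begin{itemize}
\item[\rm(F1)] $\tau_y=0$ for $y\notin\La_{3n/4}$.
\item[\rm(F2)] $|\tau_y(h)-h(y)|\le\la^{-2}[h]$ and $|\tau_y(h)-\tau_{y'}(h)|\le\la^{-2}[h]\,|y-y'|$ for all $y,y'\in Y'$ and $h\in H_L$.
\item[\rm(F3)] If $\Phi$ is independent of $(Y',\tau)$, the total variation distance between $\mu$ and the law of $Y(\Phi):=\{y+c\tau_y(\Phi):y\in Y'\}$ is at most
\begin{equation}\label{err}
C\exp(-\la)+C\la^4n^2\eta(L/\la^8).
\end{equation}
\end{itemize}
\end{Thm}

We have $[\Phi]\le\la$ with probability at least $1-\exp(-\la)$. In that case \emph{every} particle is shifted by $c\Phi(y)$ up to an error $1/\la$, and the shift is $1/\la$-Lipschitz. The bound \eqref{err} is small in the following cases.
\begin{itemize}
\item[(a)] For every $U$ it tends to $0$ if $n/L$ is fixed and $\la\to\infty$ slowly enough.
\item[(b)] For decay of order $p$, $L\ge n^\theta$ with $\theta>2/p$, and $\la=\lceil\log n\rceil$, it is at most a negative power of $n$.
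\item[(c)] For finite range, $L\ge(\log n)^{12}$ and $\la=\lceil\log n\rceil$, it is $O(1/n)$.
\end{itemize}
The Lipschitz constant of $\Phi$ is of order $\sqrt{\log(n/L)}/L$. So $c\Phi$ is no longer a small distortion when $L\ll\sqrt{\log n}$, and in (c) only the exponent $12$ can be improved. We do not know whether the condition $\theta>2/p$ in (b) is necessary.

Next we consider finite volume. For a probability measure $\mu$ on configurations let
$$W_n(\mu):=\sup_{1\le m\le3n/4}\ \frac1{m^2}\int\mu(dY)\sum_{y\in Y_{\La_m}}\ \sum_{y'\in Y_{\La_n^c}}(\psi+u\wedge1)(y,y').$$

\begin{Thm}\label{T3}
Let $\mu$ be a probability measure on $\YY_0$ with $\mu=\int\mu_{\La_n}(\cdot|Y)\mu(dY)$, which satisfies \eqref{RB} for functions supported in $\La_n^s$. Then Theorems \ref{T1} and \ref{T2} hold for $\mu$, provided that $n^{9/5}W_n(\mu)$ is added to the bound in {\rm(G4)} and $C\la^4n^2W_n(\mu)$ to the bound \eqref{err}.
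\end{Thm}

This applies to $\mu=\mu_{\La_n}(\cdot|Y)$. If $U\ge0$ has finite range, then \eqref{RB} holds in $\La_n$ with $\xi=z$, and $W_n=0$ for large $n$. The results are then uniform in \emph{all} boundary configurations. As a second example, suppose that $K^U$ contains a fixed disk for all spins, that $U$ is bounded below, and that $|U|+\psi+u=O(|x|^{-s})$ with $s>4$. The energy of an added particle is then bounded below. Hence \eqref{RB} holds in $\La_n$ with a fixed $\xi$, and $W_n=O(n^{2-s})$, uniformly in all boundary configurations that respect the hard core.

To speak about single particles we use the following notion from \cite{FR}.

\begin{Def}
An identification procedure in $\La_n$ is a pair of measurable functions $\kappa,\bka$. The value $\kappa(Y)$ is a particle of $Y_{\La_n}$ or the failure symbol $\Delta$. The ideal site $\bka(Y)\in\La_n\cup\{\Delta\}$ depends only on $Y_{\La_n^c}$.

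An $\epsilon$-distortion of $Y$ is a configuration $\{y+t_y:y\in Y\}$ that agrees with $Y$ outside $\La_n$, where $|t_y-t_{y'}|\le\epsilon|y-y'|$. We call $Y$ $\epsilon$-stable if $\kappa(Y),\bka(Y)\ne\Delta$ and $\kappa$ takes the value $\kappa(Y)+t_{\kappa(Y)}$ on every $\epsilon$-distortion.
\end{Def}

Statements about $|\kappa-\bka|$ include that both values differ from $\Delta$. As in \cite{FR}, we make no claim that stable procedures exist for a given model. They are used only in the next two corollaries, which also hold uniformly in the two examples after Theorem~\ref{T3}.

\begin{Cor}\label{C1}
For $\epsilon>0$ there are $\alpha',N>0$ such that the following holds for $n\ge N$. Let $\kappa,\bka$ be an identification procedure with $\bka\in\La_{\sqrt n/2}\cup\{\Delta\}$, and let $\YY_n$ be a measurable set of $\epsilon$-stable configurations. With $G$ as in Theorem~\ref{T1}, every Gibbs measure satisfies, for all $r\ge0$,
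\begin{align*}
\mu(\YY_n\cap\{|\kappa-\bka|\le r\})&\le\P(|G|\le r)+n^{-\alpha'},\\
\mu(|\kappa-\bka|>r)&\ge\mu(\YY_n)\,\P(|G|>r)-n^{-\alpha'}.
\end{align*}
\end{Cor}

Note that $\P(|G|\le r)\le C(r/\sqrt{\log n})^{\dim D}$. In comparison, \cite[Corollary~1]{FR} states that a displacement of some small multiple of $\sqrt{\log n}$ has a probability bounded away from $0$.

\begin{Cor}\label{C2}
Let $U$ have decay of order $p>2$, and let $2/p<\theta<1$ and $\epsilon>0$. There are $c',\alpha',N>0$ such that the following holds for $n\ge N$. Let $(\kappa_i,\bka_i)$ be finitely many identification procedures whose ideal sites, when defined, lie in $\La_{n/4}$ at mutual distances at least $n^\theta$. Let $\YY_{n,i}$ be measurable sets of $\epsilon$-stable configurations for them. Then every Gibbs measure satisfies
$$\mu\big(Y\in\YY_{n,i}\text{ for at least }n^\epsilon\text{ indices, but }|\kappa_i-\bka_i|>c'\log n\text{ for no }i\big)\le n^{-\alpha'}.$$
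\end{Cor}

\begin{Cor}\label{C3}
Let $f$ be a Schwartz function on $\R^2$ and $k_0>0$. Suppose that $\hat f(k)=0$ whenever the projection of $k$ onto $D$ has length at most $k_0$. Put $\Psi_x(Y):=\sum_{y\in Y}f(y-x)$. There are $C',\alpha'>0$ such that for every Gibbs measure
$$\Big|\int\Psi_x\overline{\Psi_{x'}}\,d\mu\Big|\le C'|x-x'|^{-\alpha'}\qquad(x\ne x').$$
\end{Cor}

For $f(x)=\exp(ik\cdot x)w(x)$ with a wide window $w$, this is a positional correlation function at wave vector $k$. The corollary is an analogue of the bound of \cite{MS} for spin systems, and it includes the Lennard-Jones potential.

\section{Proof of the result}\label{S3}

We work under the assumptions of Theorem~\ref{T3} and write $W_n=W_n(\mu)$. For a Gibbs measure, \eqref{RB} gives
\begin{equation}\label{eta0}
W_n\le\eta_0(n):=4\xi^2\int_{|x|\ge n/4}(\psi+u\wedge1)\,dx\,d\sigma\,d\sigma'=o(n^{-2}),
\end{equation}
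so all three theorems are proved together. The numbers $n$ and $\la$ are large, and $C$ may change from line to line. We complete $\sigma$-algebras where needed and omit routine questions of measurability.

We often use Anderson's inequality \cite{An}: if $X$ is a centered Gaussian vector and $A$ is convex and symmetric, then $\P(X+w\in A)\le\P(X\in A)$ for every $w$. The same then holds for every random $w$ independent of $X$.

\subsection{Edges and pins}

Choose $r_0>0$ such that (S1) holds with $r=3r_0$, and $R\ge1$ such that $|x|\le R$ on $K_{3r_0}$. Convolve the indicator of $K_{2r_0}^c$ in $x$ with a smooth even probability density supported in $\{|x|<r_0\}$. This gives a potential $\chi\in[0,1]$ with bounded first and second derivatives, such that $\chi=0$ on $K_{r_0}$ and $\chi=1$ outside $K_{3r_0}$. Let $g:=\chi^3\exp(-\beta\bU)$, so that $g\le\exp(-\beta U)$.

Sample $Y$ from $\mu$. Join the pairs in $Y_{\La_n}$ independently by \emph{edges}, with probability $q:=1-g\exp(\beta U)$. On $K^U$, which almost surely does not occur, we set $q:=0$. Then
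\begin{equation}\label{q}
q\le1_{K_{3r_0}\setminus K^U}+\beta u\wedge1,\qquad\xi\sup_y\int q(y,y')\,dy'\le\tfrac1{10}.
\end{equation}

For $y\in\La_n$ let $V(y):=\sum_{y'\in Y_{\La_n^c}}U(y,y')$. For $y\in\La_{3n/4}$ define $\overline V(y)$ in the same way from $\bU$. Since $\bU\ge U$ on $K^c$, this sum is well defined and $\overline V\ge V$. Let $g_0:=1_{\La_{3n/4}}\exp(-\beta\overline V)$. \emph{Pin} the particles of $Y_{\La_n}$ independently, with probability $1-g_0\exp(\beta V)$. For $y\in\La_{3n/4}$ this probability is at most $\sum_{y'\in Y_{\La_n^c}}\beta u(y,y')\wedge1$.

Finally, label the particles in $\La_n$ uniformly at random. We write $\bY$ for the configuration with its labels, edges and pins. Given $Y_{\La_n^c}$ and the number of particles in $\La_n$, its density is proportional to
\begin{equation}\label{dens}
\prod_{\text{edges}}(e^{-\beta U}-g)\prod_{\text{other pairs}}g\ \prod_{\text{pinned}}(1_{\La_n}e^{-\beta V}-g_0)\prod_{\text{unpinned}}g_0.
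\end{equation}

A pair $y,y'$ is \emph{near} if $|y-y'|\le2R$, and \emph{far} otherwise. For a large constant $M\ge1$ and a pair with $g>0$ put
$$(r,k):=\begin{cases}(\chi/M,\ \beta\psi+M\chi^{-3})&\text{for a near pair},\\(|y-y'|/2,\ \beta\psi)&\text{for a far pair}.\end{cases}$$
For a single particle put $k(y):=\beta\sum_{y'\in Y_{\La_n^c}}\psi(y,y')$.

\begin{Lem}\label{L1}
{\rm(a)} If $g(y,y')>0$, then $v\mapsto\log g(y+v,y')$ is finite and has a $k(y,y')$-Lipschitz gradient on $\{v\in D:|v|\le r(y,y')\}$.

{\rm(b)} If $y\in\La_{2n/3}$, $g_0(y)>0$ and $k(y)<\infty$, then $v\mapsto\log g_0(y+v)$ is finite and has a $k(y)$-Lipschitz gradient on $\{v\in D:|v|\le n/12\}$.
\end{Lem}

The connected components of the graph on $Y_{\La_n}$ are called \emph{clusters}. A \emph{piece} $e$ is either a cluster or a pair of particles from two different clusters. Let $\Ga_e$ be the cluster, or the union of the two clusters, and let $\ell(e):=1+\operatorname{diam}\Ga_e$ be its \emph{size}. For a pair $e$, the numbers $k(e)$ and $r(e)$ were defined above. For a cluster we set $k(e):=4$.

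\begin{Lem}\label{L2}
There is a measure $\varrho$ on $[1,\infty)$, independent of $n$ and $\mu$, with the following property. If $A_i\subset A_i'\subset\R^2$ are Borel sets, the $A_i'$ are disjoint, and $F_i\ge0$ are measurable, then
$$\E\prod_i\ \sum_{e:\ \Ga_e\subset A_i',\ \Ga_e\cap A_i\ne\emptyset}k(e)F_i(\ell(e))\le\prod_i|A_i|\int F_i\,d\varrho.$$
Moreover $\int t^2\varrho(dt)<\infty$. For decay of order $p$ the $p$-th moment is finite, and for finite range an exponential moment is finite.
\end{Lem}

We set $\eta(t):=\varrho((t,\infty))+\eta_0(t)$. This function has the decay stated in Theorem~\ref{T2}.

\subsection{Random shifts}

Let $m\le n/2$, $1\le b\le n/24$ and $\epsilon_0\le1/4$. Let $H$ be a finite dimensional space of Lipschitz maps $\R^2\to D$ that vanish outside $\La_m$. Let $Q_0$ be a positive definite quadratic form on $H$, and $\nu_0$ the Gaussian measure with density proportional to $\exp(-Q_0/2)$. Let $\|\cdot\|$ be a norm on $H$ such that
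\begin{equation}\label{prior}
\|h\|\le1\ \Rightarrow\ |h|\le b,\ |\nabla h|\le\tfrac12,\qquad\text{and}\qquad\nu_0(\|h\|>\tfrac18)\le\epsilon_0.
\end{equation}
Matrices carry the Euclidean norm. These data will be chosen differently for the two theorems.

A cluster $\Ga$ is \emph{free} if it contains no pinned particle. Its \emph{root} $x_\Ga$ is the position of its particle with the smallest label. For $h\in H$, the map $T_h$ shifts every free cluster rigidly by $h(x_\Ga)$, leaves all other particles in place, and keeps labels, edges and pins. If $\|h\|\le1$, then $x\mapsto x+h(x)$ is a bi-Lipschitz bijection of $\R^2$ that fixes $\La_m^c$ pointwise. So $T_h$ is a bijection of the labelled configurations in the plane.

Sample $\phi$ from $\nu_0(\,\cdot\mid\|\cdot\|\le1)$, independently of $\bY$, and put
$$\bY^0:=T_\phi^{-1}\bY.$$
Positions in $\bY^0$ carry a superscript $0$. For $h\in H$ let $h_y:=h(x_\Ga^0)$ if $y$ belongs to a free cluster $\Ga$, and $h_y:=0$ otherwise. Thus $T_h\bY^0$ consists of the particles $y^0+h_y$, which depend \emph{linearly} on $h$.

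We consider three types of \emph{factors} $e$. Each has a linear map $\partial_e$ on $H$ and a function $w_e$, both determined by $\bY^0$:
$$\begin{array}{lll}
\text{pairs $y,y'$ from different clusters:}&\partial_eh=h_y-h_{y'},&w_e(v)=g(y^0+v,y'^0),\\[2pt]
\text{free clusters }\Ga:&\partial_eh=\nabla h(x_\Ga^0),&w_e(v)=\det(1+v),\\[2pt]
\text{particles $y$ of free clusters:}&\partial_eh=h_y,&w_e(v)=g_0(y^0+v).
\end{array}$$
The argument $v$ is a matrix in the second case and lies in $D$ otherwise. Factors with $\partial_e=0$ are omitted. For pieces that are not factors we set $\partial_e:=0$.

Use the roots and the positions relative to the roots as coordinates in \eqref{dens}, and change variables in the roots of the free clusters. This shows that the joint density of $(\bY^0,\phi)$ is a function of $\bY^0$ times
\begin{equation}\label{post}
1_{\{\|\phi\|\le1\}}\exp(-Q_0(\phi)/2)\prod_ew_e(\partial_e\phi).
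\end{equation}
The product is finite.

Let $\rho_e:=\sup_{\|h\|\le1}|\partial_eh|$. Let $k_e$ be the Lipschitz constant of $\nabla\log w_e$ on $\{|v|\le\rho_e\}$, with $k_e:=\infty$ if $w_e$ is not positive and differentiable there. Define
$$\underline w_e(v):=w_e(0)\exp\big(\nabla\log w_e(0)\cdot v-k_e|v|^2/2\big)$$
if $k_e<\infty$, and $\underline w_e:=0$ otherwise. In the first case Taylor's formula gives $\underline w_e(v)\le w_e(v)\le\underline w_e(v)\exp(k_e|v|^2)$ for $|v|\le\rho_e$. Given $(\bY,\phi)$, \emph{mark} the factors independently, with probability $1-(\underline w_e/w_e)(\partial_e\phi)$. If $k_e<\infty$, this probability is at most $k_e|\partial_e\phi|^2$.

Let $\A$ be the $\sigma$-algebra generated by $\bY^0$, the set of marked factors, and the values $\partial_e\phi$ of the marked factors. Put
$$H_*:=\bigcap_{e\text{ marked}}\ker\partial_e,\qquad Q(h):=Q_0(h)+\sum_{e\text{ unmarked}}k_e|\partial_eh|^2.$$
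Both are $\A$-measurable. The next lemma is the core of the proof.

\begin{Lem}\label{L3}
Let $\mathbb V$ be a finite dimensional Euclidean space. Let $P:\mathbb V\to H_*$ be an $\A$-measurable linear map with $Q(Pv)\le|v|^2$ for all $v$. On an extension of the probability space there are a random $\phi'\in H$ and a standard Gaussian vector $\zeta\in\mathbb V$, independent of $(\A,\phi')$, such that
$$\P(\phi\ne\phi'+P\zeta)\le4\epsilon_0.$$
\end{Lem}

We will take $Y':=T_{\phi'}\bY^0$, with its decorations removed. Outside the exceptional event of the lemma, $Y$ arises from $Y'$ by the shifts $(P\zeta)_y$. It remains to find a suitable map $P$.

For this we need to bound $k_e$. A pair is \emph{tame} if $2\rho_e\le r(e)$, and \emph{wild} otherwise. All clusters count as tame. For a tame pair, the ball in the definition of $k_e$ lies in the ball of Lemma~\ref{L1}(a), taken around the positions in $Y$. The Hessian of $\log\det(1+v)$ has norm at most $4$ for $|v|\le1/2$. Together with the definitions of $r$ and $k$ this gives
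\begin{align}
e\text{ tame}\quad&\Rightarrow\quad k_e\le k(e),\label{tame}\\
e\text{ wild and near}\quad&\Rightarrow\quad k(e)\ge1\text{ and }k(e)\rho_e^3\ge(2M)^{-3},\label{wn}\\
e=\{y,y'\}\text{ wild and far}\quad&\Rightarrow\quad2<|y-y'|<4\rho_e\le8b.\label{wf}
\end{align}

The particle factors are negligible. Fix $L_0\ge1$ with $m+L_0\le2n/3$. Let $\Omega_0$ be the event that
\begin{itemize}
\item all clusters meeting $\La_m$ are free and have size at most $L_0$,
\item no particle factor is marked, and these factors contribute at most $Q_0$ to $Q$.
\end{itemize}

\begin{Lem}\label{L4}
$\P(\Omega_0^c)\le4m^2\eta(L_0)+Cb^2(m+L_0)^2W_n$.
\end{Lem}

On $\Omega_0$ we have $h_y=h(x_\Ga^0)$ for every cluster $\Ga$ and $y\in\Ga$, free or not. Hence $|x_\Ga^0-x_{\Ga'}^0|\le2|x_\Ga-x_{\Ga'}|$. Moreover, on $\Omega_0$,
\begin{equation}\label{sep}
h_y\ne h_{y'}\text{ for some }h\in H\quad\Rightarrow\quad(y,y')\notin K_{r_0},\text{ and so }|y-y'|\ge r_0.
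\end{equation}
Here the positions are those in $Y$. Indeed, pairs of $Y_{\La_n}$ in $K_{r_0}$ are always edges, and only particles in $\La_{2n/3}$ are shifted.

\subsection{Proof of Theorem \ref{T1}}

Let $R_j:=8^jn^{2/3}$ and $J:=\{j\ge1:R_j\le n^{3/4}\}$, so that $\frac1{30}\log n\le|J|\le\log n$. Let $\omega_j(x)$ be $1$ for $|x|\le R_j/4$, $0$ for $|x|\ge R_j/2$, and affine in $|x|$ in between. For a small constant $a\in(0,1)$ put $\la:=16a\sqrt{\log n}$. We let $H$ consist of the maps $h=\sum_{j\in J}s_j\omega_j$ with $s_j\in D$, and define
$$Q_0(h):=a^{-2}\sum_j|s_j|^2,\qquad\|h\|:=\la^{-1}\max_j|s_j|.$$
Then \eqref{prior} holds with $m=n^{3/4}$, $b=(\log n)^2$ and $\epsilon_0=1/n$. With $L_0:=n^{7/8}$, Lemma~\ref{L4} gives
$$\P(\Omega_0^c)\le Cn^{-1/4}+n^{9/5}W_n.$$

\begin{Lem}\label{L5}
For small enough $a$ there is $\alpha>0$ such that on $\Omega_0$, apart from an event of probability $n^{-\alpha}$, there is a set $J'\subset J$ with $|J'|\ge|J|/2$ for which $\omega:=\sum_{j\in J'}\omega_j$ satisfies
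\begin{gather}
\omega v\in H_*\quad\text{and}\quad Q(\omega v)\le C|J|\,|v|^2\qquad\text{for all }v\in D,\label{r1}\\
|\omega(y^0)-\omega(x_\Ga^0)|\le2\qquad\text{for all clusters $\Ga$ and }y\in\Ga.\label{r2}
\end{gather}
\end{Lem}

The properties required of $J'$ are $\A$-measurable. Choose the first such set in a fixed list, and put $Pv:=c\sqrt{\log n}\,\omega v/|J'|$ for $v\in D$. If $c$ is small, then $Q(Pv)\le|v|^2$ by \eqref{r1}. If there is no such set, put $P:=0$.

Apply Lemma~\ref{L3} and let $G:=c\sqrt{\log n}\,\zeta$ and $Y':=T_{\phi'}\bY^0$. Let $\tau(y):=\omega(x^0_\Ga)/|J'|$ on free clusters, and $\tau(y):=0$ for all other particles or if $J'$ does not exist. Then $G$ is independent of $(Y',\tau)$.

Let $\delta>0$ be a small constant. Consider the event on which
\begin{itemize}
\item $\Omega_0$ occurs, $J'$ exists and $\phi=\phi'+P\zeta$,
\item $|G|\le\delta\log n$,
\item all clusters meeting $\La_{2\sqrt n}$ have size at most $R_0/2$.
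\end{itemize}
The second condition fails with probability at most $n^{-\delta^2/(2c^2)}$. By Lemma~\ref{L2} the third fails with probability $O(n^{-1/3})$. After decreasing $\alpha$, the event has probability at least $1-n^{-\alpha}-n^{9/5}W_n$. On it we have $Y=Y(G)$, and we now check (G1)--(G3).

A particle of $Y'$ in $\La_{\sqrt n}$ belongs to a cluster that lies in $\{|x|\le R_0\}$ in $Y$. So all $\omega_j$ equal $1$ at $x_\Ga^0$. Particles with $\tau\ne0$ lie in $\La_{m+L_0}$ in $Y$. This gives (G1).

Suppose that $\tau(y)\ne\tau(y')$. By \eqref{r2} and \eqref{sep}, with distances measured in $Y$,
$$|\tau(y)-\tau(y')|\le\frac{4+4R_0^{-1}(|y-y'|+2b)}{|J'|}\le\frac{C|y-y'|}{\log n}.$$
If $C\delta\le1/2$, distances in $Y'$ are therefore at least half of those in $Y$, and (G2) follows. For small $\delta$, a pair that lies in $K$ in $Y'$ lies in $K_{r_0}$ in $Y$. So (G3) follows from \eqref{sep}.

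Finally, replace $(Y',\tau)$ by the empty configuration whenever one of (G1)--(G3) fails. This preserves the independence of $G$ and changes nothing on the above event. So (G4) holds in the form of Theorem~\ref{T3}, and for Gibbs measures we use \eqref{eta0}.\qed

\subsection{Proof of Theorem \ref{T2}}

Let $L_1:=L/\la^4$ and $L_0:=L/\la^8\ge\la^3$. We take $H:=H_{L_1}$, which contains $H_L$. For a small constant $a\in(0,1)$ we define
$$Q_0:=a^{-2}\Ec,\qquad\|h\|:=\max\big(\la^{-2}\|h\|_\infty,\ \la^{-1}L_1\|\nabla h\|_\infty\big).$$
The grid of mesh $L_1$ has at most $\exp(3\la)$ nodes and squares meeting $\La_n$. Under $\nu_0$, each coordinate of an increment between neighboring nodes has variance at most $1$. Each coordinate of a value has variance at most $C\log(n/L_1)\le C\la$, by the logarithmic bound on the planar Green function \cite{LL}. A union bound gives \eqref{prior} with $m=n/2$, $b=\la^2$ and $\epsilon_0=\exp(-\la)$. In the same way
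\begin{equation}\label{Hgood}
\P(\Phi\notin\mathcal H)\le\exp(-\la),\qquad\mathcal H:=\{h\in H_L:[h]\le\la,\ \|h\|_\infty\le\la^2\}.
\end{equation}

\begin{Lem}\label{L6}
For small enough $a$ and large enough $\la_0$ there is a finite deterministic list of linear maps $\Pi:H_L\to H$ with the following property. On $\Omega_0$, apart from an event whose probability is bounded by \eqref{err}, one of them satisfies, for all $h\in H_L$,
\begin{equation}\label{flat}
\Pi h\in H_*,\qquad Q(\Pi h)\le C\Ec(h),\qquad\|\Pi h-h\|_\infty\le C\la^{-3}[h].
\end{equation}
\end{Lem}

Choose the first such map, and put $\Pi:=0$ if there is none. This choice is $\A$-measurable. Apply Lemma~\ref{L3} with $\mathbb V=(H_L,\Ec)$ and $P=c\Pi$, for small $c$. Then $\Phi:=\zeta$ is the Gaussian free field. It is independent of $Y':=T_{\phi'}\bY^0$ and of the maps $\tau_y(h):=(\Pi h)_y$.

Consider the event on which $\Omega_0$ occurs, \eqref{flat} holds, $\phi=\phi'+P\zeta$ and $\Phi\in\mathcal H$. Its complement has probability at most \eqref{err} plus $C\la^4n^2W_n$. On this event $Y=Y(\Phi)$, and the positions of a particle in $Y$ and $Y'$ differ by at most $2\la^2$. This gives (F1).

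For every particle we have $\tau_y(h)=\Pi h(\tilde x_y)$, where $\tilde x_y$ is within $L_0+b$ of its position in $Y$. Indeed, take $\tilde x_y=x_\Ga^0$ if the cluster of $y$ meets $\La_{n/2}$, and the position of $y$ otherwise. The point $\tilde x_y$ is within $L_1$ of the position in $Y'$. By \eqref{flat} we get $|\tau_y(h)-h(y)|\le C\la^{-3}[h]$, the first part of (F2).

Since $\Pi h-h\in H_{L_1}$, \eqref{flat} also gives $\|\nabla\Pi h\|_\infty\le C\la[h]/L$. With \eqref{sep} and distances measured in $Y$ we obtain
$$|\tau_y(h)-\tau_{y'}(h)|\le\frac{C\la[h]}L\,(|y-y'|+2L_0+2b)\,1_{\{|y-y'|\ge r_0\}}\le C\la^{-7}[h]\,|y-y'|.$$
Taking $h=\Phi$ shows that distances in $Y'$ are at least half of those in $Y$. The second part of (F2) follows.

As before, we replace $(Y',\tau)$ by the empty configuration if (F1) or (F2) fails. For Gibbs measures $W_n\le\eta(L_0)$ by \eqref{eta0}. This proves Theorem~\ref{T2} and completes the proof of Theorem~\ref{T3}.\qed

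\subsection{Proof of the corollaries}

\paragraph{Corollary \ref{C1}.} We may assume that $r\le\sqrt n/4$, since otherwise both claims are trivial. By (G1) and (G2) there is $\delta\in(0,1]$ such that $Y(v')$ is an $\epsilon$-distortion of $Y(v)$ whenever $|v|,|v'|\le\delta\log n$. Let $\mathcal S$ be the event that $Y(v)\in\YY_n$ for a set of such $v$ of positive measure. It depends only on $(Y',\tau)$. Almost surely it occurs if $Y(G)\in\YY_n$ and $|G|\le\delta\log n$. In particular
$$\P(\mathcal S)\ge\mu(\YY_n)-n^{-\alpha}-\P(|G|>\delta\log n).$$

On $\mathcal S$ put $y_*:=\kappa(Y')$ and $x_*:=\bka(Y')$. Stability gives $\kappa(Y(v))=y_*+\tau(y_*)v$ and $\bka(Y(v))=x_*$ for all $|v|\le\delta\log n$. If $y_*\in\La_{\sqrt n}$, the displacement is $y_*-x_*+v$. Otherwise its length is at least $\sqrt n/2-\log n>r$. By Anderson's inequality, on $\mathcal S$,
$$\P\big(|G|\le\delta\log n,\ |\kappa-\bka|(Y(G))\le r\ \big|\ Y',\tau\big)\le\P(|G|\le r).$$
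Since $\P(|G|>\delta\log n)\le n^{-\delta^2/(2c^2)}$, both claims follow from (G4).\qed

\paragraph{Corollary \ref{C2}.} Fix $\theta'\in(2/p,\theta)$. Apply Theorem~\ref{T2} with $n^{\theta'}\le L\le2n^{\theta'}$ and $\la=\lceil\log n\rceil$. By (F1) and (F2), the configurations $Y(h)$, $h\in\mathcal H$, are $\epsilon$-distortions of one another.

Let $I$ be the set of indices $i$ such that $Y(h)\in\YY_{n,i}$ for a set of $h\in\mathcal H$ of positive measure. It depends only on $(Y',\tau)$. For $i\in I$ put $y_i:=\kappa_i(Y')$ and $x_i:=\bka_i(Y')$. For $h\in\mathcal H$, the $i$-th displacement in $Y(h)$ is $y_i-x_i+c\tau_{y_i}(h)$. If its length is at most $\log n$, then $|y_i-x_i|\le C\la^2$, and so $|\tau_{y_i}(h)-h(x_i)|\le1$.

Hence, up to a polynomially small probability, the event in the corollary implies
$$|I|\ge n^\epsilon\quad\text{and}\quad\max_{i\in I}|y_i-x_i+c\Phi(x_i)|\le c'\log n+1.$$
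Given $(Y',\tau)$, Anderson's inequality bounds the probability of the second condition by $\P(c\max_{i\in I}X_i\le c'\log n+1)$, where $X_i:=e_1\cdot\Phi(x_i)$.

We have $\operatorname{Var}X_i\le C\log n$. For $i\ne j$ we also have $\operatorname{Var}(X_i-X_j)\ge C^{-1}\log n$. To see this, use $\operatorname{Var}(X_i-X_j)\ge(e_1\cdot(h(x_i)-h(x_j)))^2/\Ec(h)$ with $h$ the interpolation of $e_1\log_+(n^\theta/(4(|x-x_i|\vee L)))$. Sudakov's inequality now gives $\E\max X_i\ge C^{-1}\sqrt{\log n\,\log|I|}\ge c''\log n$. Gaussian concentration gives
$$\P(\max X_i\le\E\max X_i-t)\le\exp(-t^2/(C\log n)),$$
see \cite{AT} for both inequalities. It remains to choose $c'<cc''/2$.\qed

\paragraph{Corollary \ref{C3}.} Translates of $\mu$ satisfy our assumptions with the same constants, so let $x=0$. By \eqref{RB} all moments of $\sum_y|f(y-x')|$ are bounded uniformly in $x'$. We may thus assume that $n:=\lfloor|x'|/4\rfloor$ is large. Let $m:=n^\delta$ with small $\delta>0$, and put
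$$\Psi(Y):=\sum_{y\in Y_{\La_m}}f(y),\qquad\Psi'(Y):=\sum_{y\in Y_{\La_n^c}}f(y-x').$$
These approximate $\Psi_0$ and $\Psi_{x'}$ in $L^2(\mu)$ up to $O(1/m)$.

Couple $Y\sim\mu$ with $Y(G)$ such that $\mathcal T:=\{Y=Y(G),\ |G|\le\log n\}$ fails with probability $O(n^{-\alpha_1})$, for some $\alpha_1>0$. Let $\mathcal S$ be the event that $Y'$ has at most $m^3$ particles in $\La_{2m}$, and that $\Psi'(Y')$ converges absolutely with $|\Psi'(Y')|\le m$. On $\mathcal T$ we have $\Psi'(Y)=\Psi'(Y')$, and the particles of $Y'_{\La_{2m}}$ lie in $\La_{3m}$ in $Y$. So $\P(\mathcal S^c)=O(1/m)$ by Markov's inequality.

By H\"older's inequality, (G1) and the rapid decay of $f$,
$$\E\,\Psi(Y)\overline{\Psi'(Y)}=\E\Big[1_{\mathcal S}\,\overline{\Psi'(Y')}\sum_{y\in Y'_{\La_{2m}}}f(y+G)\Big]+O(m^{-1/2}+m^4n^{-\alpha_1}).$$
Fourier inversion gives $|\E f(x+G)|\le Cn^{-c^2k_0^2/2}$ for every $x$. By independence, the first term is $O(m^4n^{-c^2k_0^2/2})$. The claim follows for small $\delta$.\qed

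\section{Proof of the lemmas}\label{S4}

\subsection{Taylor bounds: Lemma \ref{L1}}

(a) Let $x$ be the relative position and $|v|\le r$. For a far pair we have $|x+v|>R$. So $\chi=1$ near $x+v$, and the claim is (S2).

For a near pair choose $M\ge2\sup|\nabla\chi|$. Then $\chi(x+v)\ge\chi(x)/2>0$. Since $\chi(0)=0$, we also have $|v|\le|x|/2$. So (S2) applies, and the Hessian of $3\log\chi$ at $x+v$ is bounded by $C\chi(x)^{-2}$. This is at most $M\chi(x)^{-3}$ for large $M$.

(b) For $|v|\le n/12$ we have $y+v\in\La_{3n/4}$, and (S2) applies to all pairs $y,y'$ with $y'\in Y_{\La_n^c}$. Since $\overline V(y)<\infty$, the numbers $\bU(y,y')$ are absolutely summable. For a unit vector $v\in D$, Taylor's formula and $\bU\ge U$ give
$$\nabla_D\bU(y,y')\cdot v\ge U(y+v,y')-\bU(y,y')-\tfrac12\psi(y,y').$$
By admissibility the negative parts of the right hand side are summable. Using both $v$ and $-v$, we see that the gradients $\nabla_D\bU(y,y')$ are absolutely summable. So $\overline V(y+v)$ is finite and can be differentiated term by term on the ball, and (S2) gives the Lipschitz constant.\qed

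\subsection{Cluster estimate: Lemma \ref{L2}}

Every cluster has a spanning tree of edges. For a pair $e$, spanning trees of the two clusters together with $e$ form a tree on $\Ga_e$ in which exactly one bond is not an edge. For pairs outside $K^U$ we have $1-q\le\chi^3$, and hence $(1-q)k\le\tilde k:=\beta\psi+M1_{\{|x|\le2R\}}$. Define the symmetric function
$$w(y_1,\dots,y_s):=\sum_T\Big(4\prod_{t\in T}q(t)+\sum_{t_0\in T}\tilde k(t_0)\prod_{t\in T\setminus\{t_0\}}q(t)\Big),$$
where $T$ runs over the trees on $\{y_1,\dots,y_s\}$.

Bound each sum in the lemma by a sum over sets of particles and trees on them. Different $i$ involve disjoint sets of particles, so their edges are independent given $Y$. Taking the expectation over the edges and then using \eqref{RB}, we obtain the bound
$$\prod_i\ \sum_{s\ge1}\frac{\xi^s}{s!}\int dy_1\cdots dy_s\ \sum_{j=1}^s1_{A_i}(y_j)\,F_i(\ell)\,w(y_1,\dots,y_s),$$
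where $\ell:=1+\operatorname{diam}\{y_1,\dots,y_s\}$. By symmetry and translation invariance this is the claimed bound, if we define
$$\int F\,d\varrho:=\sum_{s\ge1}\frac{\xi^s}{(s-1)!}\int d\sigma_1\,dy_2\cdots dy_s\ F(\ell)\,w((0,\sigma_1),y_2,\dots,y_s).$$

For $s\ge2$ and any tree we have $\ell^p\le s^p\sum_{t\in T}(1+|t|)^p$, where $|t|$ is the length of the bond. Integrate over the leaves of $T$ one at a time. At most two bonds carry $\tilde k$ or a factor $(1+|t|)^p$, and these contribute a constant by (S3). Every other bond contributes at most $1/10$ by \eqref{q}. There are $s^{s-2}\le(s-1)!\exp(s)$ trees. Thus
$$\int t^p\varrho(dt)\le C\sum_ss^{p+2}\exp(s)10^{-s}<\infty.$$
For finite range we have $\ell\le Cs$ on the support of $w$, and the same estimate gives an exponential moment.\qed

\subsection{The Gaussian summand: Lemma \ref{L3}}

When the marks are included, each $w_e$ in \eqref{post} is replaced by $w_e-\underline w_e$ if $e$ is marked, and by $\underline w_e$ if it is not. The marked terms are constant on the translates of $H_*$. Each unmarked term is the exponential of a quadratic polynomial. Hence the conditional law of $\phi$ given $\A$ is
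$$\nu(\,\cdot\mid\|\cdot\|\le1),$$
where $\nu$ is a Gaussian measure on a translate of $H_*$ whose inverse covariance is the restriction of $Q$ to $H_*$.

We show that the conditioning can be removed. Let $\bar\phi$ be the mean of $\nu$, and let $X_0$ be centered with the covariance of $\nu$. Since $Q\ge Q_0$, this covariance is dominated by that of $\nu_0$. By Anderson's inequality
\begin{equation}\label{X0}
\P(\|X_0\|>\tfrac18\mid\A)\le\epsilon_0.
\end{equation}

Suppose that $\|\bar\phi\|\ge1/2$, and choose $t\in(0,1]$ with $t\|\bar\phi\|=1/2$. If $X\sim\nu$ is independent of $X_0$, then
$$X':=t\bar\phi+(1-t)X+\sqrt{1-(1-t)^2}\,X_0$$
also has law $\nu$. If $\|X\|\le1/8$ and $\|X_0\|\le1/8$, then $1/4\le\|X'\|\le3/4$. Therefore
$$\nu(\tfrac18<\|\cdot\|\le1)\ge\tfrac12\,\nu(\|\cdot\|\le\tfrac18),$$
which gives $\P(\|\phi\|>\frac18\mid\A)\ge\frac13$. On the other hand $\P(\|\phi\|>\frac18)\le\epsilon_0$ by \eqref{prior}. It follows that $\P(\|\bar\phi\|\ge1/2)\le3\epsilon_0$.

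If $\|\bar\phi\|<1/2$, then $\nu(\|\cdot\|>1)\le\epsilon_0$ by \eqref{X0}. So we can construct $\hat\phi$ with conditional law $\nu$ and $\P(\hat\phi\ne\phi)\le4\epsilon_0$.

With respect to the inner product $Q$ on $H_*$, the map $P$ is a contraction. Given $\A$, let $\zeta$ and $\zeta'$ be independent standard Gaussian vectors in $\mathbb V$ and $(H_*,Q)$, and put
$$\phi':=\bar\phi+(1-PP^*)^{1/2}\zeta'.$$
Then $\phi'+P\zeta$ has conditional law $\nu$. We can therefore realize $(\phi',\zeta)$ in such a way that this sum equals $\hat\phi$. The law of $\zeta$ given $(\A,\phi')$ is standard Gaussian, which is the claimed independence.\qed

\subsection{Negligible factors: Lemma \ref{L4}}

We first note that $\|h\|^2\le Q_0(h)$. Indeed, let $Q_0(h)=1$. Then $\nu_0$ is the law of $Xh$ plus an independent vector, with $X$ a standard Gaussian variable. Anderson's inequality gives $\P(|X|\,\|h\|>\frac18)\le\frac14<\P(|X|>1)$, and so $\|h\|\le1$. Consequently, for any set of factors determined by $(\bY,\phi)$, and with $\Sigma:=\sum k_e\rho_e^2$ summed over this set,
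\begin{equation}\label{negl}
\P(\text{one of them is marked}\mid\bY,\phi)\le\Sigma,\qquad\sum k_e|\partial_eh|^2\le\Sigma\,Q_0(h).
\end{equation}

By Lemma~\ref{L2}, a cluster of size larger than $L_0$ meets $\La_m$ with probability at most $4m^2\eta(L_0)$. Otherwise all clusters meeting $\La_m$ lie in $\La_{m+L_0}$. This box contains a pinned particle with probability at most $C(m+L_0)^2W_n$.

The particle factors then belong to particles in $\La_{m+L_0}\subset\La_{2n/3}$, and they satisfy $2\rho_e\le2b\le n/12$. Lemma~\ref{L1}(b) gives $k_e\le k(y)$. So for these factors $\Sigma\le b^2\sum_{y\in Y_{\La_{m+L_0}}}k(y)$. The expectation of the last expression is at most $\beta b^2(m+L_0)^2W_n$. Now apply \eqref{negl} and Markov's inequality.\qed

\subsection{Good rings: Lemma \ref{L5}}

We work on $\Omega_0$. Consider the rings $A_0:=\{|x|\le R_0\}$ and $A_j:=\{R_{j-1}<|x|\le R_j\}$ for $j\ge1$. The \emph{span} $I(e)=\{i,\dots,j\}$ of a piece is the smallest interval of integers such that $\Ga_e\subset A_i\cup\dots\cup A_j$. Put $\vartheta_e:=\ell(e)/R_j$. If $|I(e)|\ge3$, then $\vartheta_e\ge1/10$.

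Positions in $\bY$ and $\bY^0$ differ by at most $b$. So for $l\notin I(e)$ the function $\omega_l$ is constant in a neighborhood of the particles of $\Ga_e$ in $\bY^0$. For $l\in I(e)$ we use that $\omega_l$ is $4/R_l$-Lipschitz if $|I(e)|\le2$, and the bound $|\partial_e(\omega_lv)|\le|v|$ otherwise. This gives
\begin{equation}\label{span}
|\partial_e(\omega_lv)|\le64\,\vartheta_e|v|\,1_{\{l\in I(e)\}},\qquad\rho_e\le64\la|I(e)|\,\vartheta_e.
\end{equation}
For an interval $I$ let
$$\Sigma_I:=\sum_{e:I(e)=I}k(e)\vartheta_e^2,\qquad\Sigma_I':=\sum_{e:I(e)=I}k(e)(1\wedge\la\vartheta_e)^3.$$
With $M':=(2048M)^3$, call $I$ \emph{bad} if
$$\Sigma_I>a^{-1}2^{-|I|},\quad\text{or}\quad\Sigma_I'\ge1/M',\quad\text{or a tame factor with span $I$ is marked.}$$
Let $J'$ be the set of $j\in J$ whose distance from every bad interval exceeds $2$.

\paragraph{Wild pairs.} We claim that the span of a wild pair is disjoint from $J'$. Since $\la\ge10$ for large $n$, every cluster or wild near pair with $|I(e)|\ge3$ has a bad span. A wild near pair with $|I(e)|\le2$ also has a bad span, by \eqref{wn} and \eqref{span}.

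Now let $e=\{y,y'\}$ be a wild far pair, with clusters $\Ga$ and $\Ga'$. By \eqref{wf}, $y$ and $y'$ lie in the same or in adjacent rings. So $I(e)=I(\Ga)\cup I(\Ga')$. If one of these two spans has length at least $3$, it is bad, and the other is either bad or within distance $2$ of it.

Otherwise $|I(e)|\le4$. Let $\ell(\Ga)\ge\ell(\Ga')$ and $j=\max I(e)$. By \eqref{wf} and \eqref{span},
$$2<|y-y'|<\frac{1024\la}{R_j}\big(|y-y'|+2\ell(\Ga)\big).$$
Since $1024\la/R_j\le1/2$, this implies $\la\vartheta_\Ga\ge1/2048$. So $I(\Ga)$ is bad, and $I(\Ga')$ is within distance $2$ of it. This proves the claim.

\paragraph{Properties of $\omega$.} Every marked pair or cluster is wild or has a bad span. In both cases its span misses $J'$, so $\omega v\in H_*$ by \eqref{span}. The pieces whose span meets $J'$ are tame, and their span is not bad. Using \eqref{tame} and the definition of $\Omega_0$ we get
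$$Q(\omega v)\le2a^{-2}|J||v|^2+\sum_{I:\,I\cap J\ne\emptyset}64^2|I|^2a^{-1}2^{-|I|}|v|^2\le C|J||v|^2.$$
This is \eqref{r1}. The span of a cluster contains at most two elements of $J'$, which gives \eqref{r2}.

\paragraph{Size of $J'$.} In the rest of the proof the constants do not depend on $a$. The coefficients $s_l$ of $\phi$ are independent of each other and of $\bY$, and $\E|s_l|^2\le2a^2$. By \eqref{tame} and \eqref{span}, given $(\bY,\phi)$, the interval $I$ is bad with probability at most
$$a2^{|I|}\Sigma_I+M'\Sigma_I'+64^2|I|\,\Sigma_I\sum_{l\in I\cap J}|s_l|^2.$$
For different intervals these events are conditionally independent. Given a family of disjoint intervals, we first integrate over the $s_l$. Then we apply Lemma~\ref{L2}, using that a piece with span $I=\{i,\dots,j\}$ meets $A_i$ and lies in $A_i\cup\dots\cup A_j$. The probability that $\Omega_0$ occurs and all intervals of the family are bad is thus at most $\prod_Iq_I$, where
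$$q_I:=CR_i^2\int\Big(a2^{|I|}\frac{t^2}{R_j^2}+\Big(1\wedge\frac{\la t}{R_j}\Big)^3\Big)\varrho(dt).$$
We have $R_i^2=64^{1-|I|}R_j^2$ and $\sum_jR_j^2(1\wedge\la t/R_j)^3\le C\la^2t^2$. Summing over the intervals with $i\le|J|+2$, and recalling that $\la^2=256a^2\log n$, we obtain
$$\sum_I2^{|I|}q_I\le Ca|J|+C\la^2\le Ca|J|.$$

If $|J'|<|J|/2$, the bad intervals with $i\le|J|+2$ cover at least $|J|/10$ integers. A minimal subfamily with the same union splits into two families of disjoint intervals. So there are disjoint bad intervals of total length at least $|J|/20$. This has probability at most
$$2^{-|J|/20}\prod_I(1+2^{|I|}q_I)\le2^{-|J|/20}\exp(Ca|J|)\le2^{-|J|/40}$$
if $a$ is small. Since $|J|\ge\frac1{30}\log n$, the lemma follows.\qed

\subsection{Flattening the free field: Lemma \ref{L6}}

\paragraph{Long pieces.} Call a piece \emph{long} if $\ell(e)>3L_0$, and \emph{short} otherwise. Suppose that all clusters have size at most $L_0$. Then a long piece is a pair at distance more than $L_0\ge\la^3$, so it is far and tame by \eqref{wf}. By Lemma~\ref{L2}, the sum of $4b^2k(e)$ over the long pieces has expectation at most $16\la^4n^2\eta(L_0)$.

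Let $\Omega_1\subset\Omega_0$ be the event that all clusters have size at most $L_0$, no long pair is marked, and the long pairs contribute at most $Q_0$ to $Q$. By Lemma~\ref{L2} and \eqref{negl},
$$\P(\Omega_0\setminus\Omega_1)\le C\la^4n^2\eta(L_0).$$
From now on we work on $\Omega_1$.

\paragraph{Bad cells.} A \emph{cell} is a closed square $Z$ of the grid of mesh $L_1$. Let $Z^+$ be the concentric square with three times the side length, and $\Ec_{Z^+}(h):=\int_{Z^+}|\nabla h|^2$. We say that a piece meets $Z$ if $\Ga_e$ does. A short piece meeting $Z$ lies in the interior of $Z^+$, both in $\bY$ and in $\bY^0$. Hence $|\partial_eh|\le2\ell(e)\sup_{Z^+}|\nabla h|$ for $h\in H$. As the triangles have area $L_1^2/2$, it follows that
\begin{equation}\label{cell}
|\partial_eh|^2\le8\,\frac{\ell(e)^2}{L_1^2}\,\Ec_{Z^+}(h),\qquad\rho_e\le\frac{2\la\ell(e)}{L_1}\le6\la^{-3}.
\end{equation}
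Let $\Sigma_Z$ be the sum of $k(e)\ell(e)^2/L_1^2$ over the short pieces meeting $Z$. Call $Z$ \emph{bad} if $\Sigma_Z>1/a$, or if a tame short factor meeting $Z$ is marked.

By \eqref{wf} and \eqref{cell}, short far pairs are tame. By \eqref{wn} and \eqref{cell}, a short wild near pair satisfies $k(e)\ell(e)^2/L_1^2\ge\la/(192M^3)$, which exceeds $1/a$ for large $\la_0$. So every short factor that is marked or wild meets a bad cell.

Given $(\bY,\phi)$, the cell $Z$ is bad with probability at most
$$\Sigma_Z\big(a+8\Ec_{Z^+}(\phi)\big)\le32a\,\Sigma_Z\exp\big(\Ec_{Z^+}(\phi)/(4a^2)\big).$$
Let $Z_1,\dots,Z_s$ be cells with disjoint $Z_i^+$. The events that they are bad are conditionally independent, and $\E\prod_i\Sigma_{Z_i}\le C^s$ by Lemma~\ref{L2}. The quadratic form $a^{-2}\sum_i\Ec_{Z_i^+}$ is dominated by $Q_0$ and has rank at most $32s$. Therefore
$$\int\exp\Big(\sum_i\Ec_{Z_i^+}/(4a^2)\Big)d\nu_0\le2^{16s}.$$
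Conditioning on $\|\phi\|\le1$ costs at most a factor $2$, and $\phi$ is independent of $\bY$. So all $Z_i$ are bad with probability at most $(Ca)^s$, where $C$ does not depend on $a$.

Among any $s$ cells there are at least $s/16$ with disjoint $Z^+$. We now fix $a$ so small that
\begin{equation}\label{peierls}
\P(\Omega_1,\ s\text{ given cells are all bad})\le48^{-s}\exp(-2s).
\end{equation}

\paragraph{Islands.} Call two cells $Z,Z'$ adjacent if $Z^+\cap Z'^+\ne\emptyset$. The connected components of the set of bad cells are called \emph{islands}. Each cell has $48$ neighbors, so it lies in at most $48^s\exp(s)$ connected sets of $s$ cells. By \eqref{peierls}, apart from an event of probability $C\exp(3\la-5\la)$, all islands have fewer than $5\la$ cells. We assume this from now on.

A square $B$ of the grid of mesh $L$ contains $\la^8$ cells. Let $X_B$ be the sum of $s^3$ over the islands with a cell in $B$, where $s$ is the number of cells of the island. With $t:=(5\la)^{-3}$ we have
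$$\exp(tX_B)\le\prod_{\text{islands}}(1+2ts^3).$$
Expand the product as a sum over families of disjoint connected sets of bad cells, and apply \eqref{peierls}. The expectation of $\exp(tX_B)$ on the event under consideration is then at most
$$\exp\Big(2t\la^8\sum_ss^3\exp(-s)\Big)\le\exp(13t\la^8).$$
So $X_B>14\la^8$ has probability at most $\exp(-\la^5/125)$. Apart from an event of probability $C\exp(-\la)$, we may thus assume that $X_B\le14\la^8$ for all $B$.

\paragraph{The map $\Pi$.} The \emph{region} of an island is the union of the squares $Z^+$ over its cells. Different islands have disjoint regions. In each region select a node of the fine grid by a fixed rule, taking one outside the interior of $\La_{n/2}$ if there is any.

For $h\in H_L$ we define $\Pi h$ at the nodes of the fine grid. On each region it equals the value of $h$ at the selected node. At all other nodes it equals $h$. Then $\Pi h\in H$, and $\Pi$ is linear. It depends only on the set of bad cells, so it belongs to a finite deterministic list.

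Consider an island with $s$ cells, one of which lies in $B$. Its region has at most $16s$ nodes, and any two of them are joined inside the region by a path of length at most $CsL_1$. Since $s<5\la$, the region lies in the interior of $B^+$, the concentric square of side $3L$. At its nodes we therefore have
$$|\Pi h-h|\le CsL_1\sup_{B^+}|\nabla h|.$$
This gives $\|\Pi h-h\|_\infty\le C\la^{-3}[h]$. Since $X_BL_1^2\le14L^2$ and $h$ is affine on the coarse triangles, it also gives
$$\Ec(\Pi h-h)\le8\sum_{\text{nodes}}|\Pi h-h|^2\le C\sum_BX_BL_1^2\sup_{B^+}|\nabla h|^2\le C\sum_B\int_{B^+}|\nabla h|^2\le C\Ec(h).$$

For a bad cell $Z$ the function $\Pi h$ is constant on $Z^+$. So $\partial_e\Pi h=0$ for every short factor meeting a bad cell. On $\Omega_1$ this includes all marked factors, and hence $\Pi h\in H_*$. The other short factors are tame and meet only cells with $\Sigma_Z\le1/a$. By \eqref{tame}, \eqref{cell} and the definition of $\Omega_1$,
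$$Q(\Pi h)\le3Q_0(\Pi h)+\frac8a\sum_Z\Ec_{Z^+}(\Pi h)\le C\Ec(\Pi h)\le C\Ec(h).$$
This proves \eqref{flat}.\qed

\end{document}
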